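\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of unbounded displacement]{A short proof that automorphisms of non-spherical buildings have unbounded displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramenko and Brown proved that a nontrivial automorphism of a thick building of purely infinite type has unbounded displacement. We give a one-page proof that uses only the basic rules for Weyl distance and two textbook facts about positive roots. The same argument covers finite and infinite rank, reducible types, and automorphisms that do not preserve types.
\end{abstract}

\maketitle

\section{Introduction}

A Coxeter system $(W,S)$ is \emph{purely infinite} if each of its irreducible factors is infinite. The set $S$ may have any cardinality. We write $\ell$ for the length function of $W$ and $d$ for gallery distance in a building.

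\begin{theorem*}[Abramenko--Brown \cite{AB}]
Let $\phi$ be an automorphism, not necessarily type-preserving, of a thick building of purely infinite type. Every chamber $C$ with $\phi C\neq C$ is adjacent to a chamber $D$ with
\[
d(D,\phi D)>d(C,\phi C).
\]
Consequently, if $\phi$ is nontrivial, then $d(C,\phi C)$ is unbounded as $C$ ranges over the chambers.
\end{theorem*}

\subsection*{Previous work}
The Euclidean case is folklore and follows from the action on the boundary at infinity. For the general case, the simplest earlier proof I know is the original one. Its crux is \cite[Lemma~2.2]{AB}: for each $w\neq1$ there is an $s\in S$ with $\ell(sw)>\ell(w)$ and $w^{-1}sw\notin S$. That lemma is first reduced to the irreducible case. In finite rank it is then proved by studying the common walls and corresponding faces of two chambers of the Tits cone $X$. This uses two quoted theorems about infinite irreducible Coxeter groups:
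\begin{itemize}
\item Vinberg's theorem that $X\cap(-X)=\{0\}$ (\cite[Lemma~15]{Vin}; see also \cite[Theorem~2.1.6]{Kra});
\item the triviality of the normalizer of $S$ in $W$ \cite[Proposition~4.1]{Deo}.
\end{itemize}
Infinite rank is handled by a different argument, based on Tits's solution of the word problem. Finally, a local argument with two cases \cite[Lemma~3.1]{AB} produces the chamber $D$.

Later, Devillers, Parkinson and Van Maldeghem \cite{DPV} adapted the local argument to twin buildings. Marquis and Raum \cite[Theorem~C]{MR} proved a related result on increasing length by conjugation within $W$. Their proof uses the CAT(0) geometry of the Davis complex, and their statement necessarily excludes affine translations.

\subsection*{What is new}
The contribution is the proof, and chiefly the proof of Lemma~\ref{lem:row} below, which obtains the crux by reading a single row of the matrix of $w$, the row indexed by a left descent. This makes the Tits cone, both quoted theorems, the word problem and the separate treatment of infinite rank unnecessary.

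The plan of increasing displacement one panel at a time is due to Abramenko and Brown, and our last step is their local argument, shortened by the use of roots. Lemma~\ref{lem:many} is also known: it goes back to Deodhar \cite[Proposition~4.2]{Deo} (see Dyer \cite{Dyer} for arbitrary rank). We prove it in full, by the standard device of enlarging the support of a root. Thus no result special to infinite or irreducible Coxeter groups is quoted.

\section{The facts used}

\subsection*{Roots}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$. For $v=\sum v_s\alpha_s$, let $\supp v$ be the finite set $\{s : v_s\neq0\}$. In the standard representation of $W$ on $V$, a generator $t$ changes only the $t$-coordinate of a vector, by the rule
\begin{equation}\label{eq:action}
(tv)_t=-v_t+\sum_{s\neq t}2\cos(\pi/m_{st})\,v_s .
\end{equation}
Here $m_{st}$ is the order of $st$. The coefficient $2\cos(\pi/m_{st})$ is positive if $s$ and $t$ are joined in the Coxeter diagram, and zero otherwise.

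The \emph{roots} are the vectors $w\alpha_s$, and the $\alpha_s$ are the \emph{simple} roots. The negative of a root is a root. A root is \emph{positive} if all its coordinates are $\geq0$, and \emph{negative} if all are $\leq0$. We use the following two facts \cite[\S\S5.4, 5.6]{Hum}.
\begin{itemize}
\item[(R1)] Every root is positive or negative. If $w\alpha_s$ is positive then $\ell(ws)=\ell(w)+1$, and if it is negative then $\ell(ws)=\ell(w)-1$.
\item[(R2)] An element $w$ sends exactly $\ell(w)$ positive roots to negative roots. In particular, the only positive root made negative by $t\in S$ is $\alpha_t$.
\end{itemize}
These are usually stated for finite $S$. They hold for any $S$, because $W$ and its set of roots are the directed unions of their counterparts for the finite subsets of $S$, with compatible lengths and actions.

\subsection*{Buildings}
A building of type $(W,S)$ has a $W$-valued distance $\delta$ on its chambers, and $d=\ell\circ\delta$. Chambers $X,Y$ are \emph{$s$-adjacent} if $\delta(X,Y)=s$. We use the following rules \cite[\S5.1]{ABbook}.
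\begin{itemize}
\item[(B1)] $\delta(X,Y)=1$ if and only if $X=Y$. Also $\delta(Y,X)=\delta(X,Y)^{-1}$.
\item[(B2)] If $\delta(X,Y)=w$ and $X'$ is $t$-adjacent to $X$, then $\delta(X',Y)\in\{w,tw\}$. If moreover $\ell(tw)>\ell(w)$, then $\delta(X',Y)=tw$.
\end{itemize}
Taking inverses in (B2) gives:
\begin{itemize}
\item[(B3)] If $\delta(X,Y)=w$, the chamber $Y'$ is $s$-adjacent to $Y$, and $\ell(ws)>\ell(w)$, then $\delta(X,Y')=ws$.
\end{itemize}
The building is \emph{thick} if, for each $s\in S$, every chamber belongs to a triple of pairwise $s$-adjacent chambers. An automorphism is determined by its action on chambers. It takes $s$-adjacent chambers to $\sigma(s)$-adjacent chambers, for some permutation $\sigma$ of $S$.

\section{The proof}

From now on $(W,S)$ is purely infinite.

\begin{lemma}\label{lem:many}
For each $r\in S$ there are infinitely many positive roots $\gamma$ with $\gamma_r>0$.
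\end{lemma}

\begin{proof}
Let $I$ be the component of $r$ in the Coxeter diagram. The infinite group $\langle I\rangle$ permutes the roots supported in $I$, and it does so faithfully by (R1). So there are infinitely many positive roots $\beta$ supported in $I$.

Given such a $\beta$, take a shortest path $t_0,t_1,\dots,t_n=r$ in the diagram from $\supp\beta$ to $r$, where $n\geq0$. The vertices $t_1,\dots,t_n$ are distinct and lie outside $\supp\beta$. Applying them in turn, we get from \eqref{eq:action} that
\[
\gamma:=t_n\cdots t_1\beta=\beta+a_1\alpha_{t_1}+\dots+a_n\alpha_{t_n}
\quad\text{with all } a_i>0 .
\]
So $\gamma$ is a positive root with $\gamma_r>0$, and $\beta$ is obtained from $\gamma$ by setting some coordinates to zero. Each $\gamma$ has finite support and so arises from only finitely many $\beta$. Hence infinitely many $\gamma$ occur.
\end{proof}

\begin{lemma}\label{lem:row}
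For each $w\neq1$ there is an $s\in S$ such that the root $w\alpha_s$ is positive and not simple.
\end{lemma}

\begin{proof}
Let $r$ be the first letter of a reduced word for $w$, so that $w^{-1}\alpha_r$ is negative by (R1). By Lemma~\ref{lem:many} and (R2), there is a root $\gamma$ with $\gamma_r>0$ such that $w^{-1}\gamma$ is positive. Write $w^{-1}\gamma=\sum_s c_s\alpha_s$ with all $c_s\geq0$. Then
\[
0<\gamma_r=\sum_s c_s\,(w\alpha_s)_r ,
\]
so $(w\alpha_s)_r>0$ for some $s$. The root $w\alpha_s$ is therefore positive, and the only simple root it could equal is $\alpha_r$. But $w\alpha_s\neq\alpha_r$, because $w^{-1}\alpha_r$ is negative.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $w=\delta(\phi C,C)\neq1$ and take $s$ from Lemma~\ref{lem:row}. By thickness there are chambers $D,D'$ such that $C,D,D'$ are pairwise $s$-adjacent. Their images under $\phi$ are pairwise $t$-adjacent for some $t\in S$. By (B2), both
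\[
u=\delta(\phi D,C)\qquad\text{and}\qquad u'=\delta(\phi D',C)
\]
lie in $\{w,tw\}$. If $\ell(u)<\ell(w)$, then $u=tw$, and (B2) applied to $\phi D,\phi D'$ gives $u'=tu=w$. So, after exchanging $D$ and $D'$ if necessary, we have $\ell(u)\geq\ell(w)$.

The root $w\alpha_s$ is positive and differs from $\alpha_t$, so $tw\alpha_s$ is also positive by (R2). Hence $u\alpha_s$ is positive. Now (R1) and (B3) give $\delta(\phi D,D)=us$ and
\[
d(D,\phi D)=\ell(us)=\ell(u)+1>\ell(w)=d(C,\phi C).
\]

A nontrivial automorphism moves some chamber. Starting there and repeating this step gives chambers of arbitrarily large displacement.
\end{proof}

\section{Remarks}

These remarks are not needed for the proof.

\subsection*{The Coxeter lemma of Abramenko and Brown}
We recover \cite[Lemma~2.2]{AB} in full. Given $w\neq1$, apply Lemma~\ref{lem:row} to $w^{-1}$ to find $s$ such that $\beta=w^{-1}\alpha_s$ is positive and not simple. Then $\ell(sw)>\ell(w)$ by (R1). The element $w^{-1}sw$ sends $\beta$ to $-\beta$, so it is not in $S$, by (R2).

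In particular, the triviality of the normalizer of $S$, an input to the original proof, is here a consequence. Of Vinberg's theorem, all that remains is the special case that a row of the matrix of $w$ has a positive entry, and this was proved directly above.

\subsection*{What is used about $\phi$}
The proof applies unchanged to any map $\phi$ from the set of chambers to itself that takes pairs at distance $1$ to pairs at distance $1$. Indeed, if $\delta(X,Y)=t$ and $\delta(Y,Z)=t'$ are distinct generators, then $\delta(X,Z)=tt'$ has length $2$ by (B3). So three pairwise adjacent chambers are always pairwise $t$-adjacent for a single $t$, which is all we used about $\phi C,\phi D,\phi D'$.

\end{document}
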